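\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{utheorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof that certain ascending HNN extensions are highly residually finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} Let $\phi$ be an injective endomorphism of a group $G$ preserving a finite series whose factors are finite, polycyclic or free of finite rank. We give a short, self-contained proof of Lorensen's theorem that the resulting ascending HNN extension is highly residually finite. The Borisov--Sapir theorem on free groups is proved along the way, its main step being replaced by the fact that a nilpotent operator on a space of dimension $d$ has vanishing $d$th power.
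\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group with profinite completion $\hat{\Gamma}$. One says that $\Gamma$ lies in the class $\mathcal{A}_2$ if the natural map $H^i_c(\hat{\Gamma},A)\to H^i(\Gamma,A)$ from continuous to ordinary cohomology is bijective for all $i\leq 2$ and all finite discrete $\hat{\Gamma}$-modules $A$. This condition goes back to J-P. Serre \cite{serre}. Following K. Lorensen \cite{lorensen}, we call the residually finite members of $\mathcal{A}_2$ {\it highly residually finite}. They are the groups $\Gamma$ for which every extension of a finitely generated residually finite group by $\Gamma$ is residually finite, a property studied by J. Corson and T. Ratkovich \cite{corson}.

Our subject is the {\it ascending HNN extension}
$$G_{\phi}=\langle G,t\ |\ t^{-1}gt=\phi(g)\ \mbox{for all}\ g\in G\rangle$$
attached to a monomorphism $\phi:G\to G$. Its residual finiteness was proved for polycyclic $G$ by T. Hsu and D. Wise \cite{hsu}, for wider classes of solvable groups by A. Rhemtulla and M. Shirvani \cite{rhem}, and for free groups of finite rank by A. Borisov and M. Sapir \cite{bs}. Taking the last result as given, Lorensen obtained the following theorem \cite[Theorem 4.14]{lorensen}.

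\begin{utheorem}{\rm (Lorensen)} Suppose that $G$ has a series $1=G_0\unlhd G_1\unlhd\cdots\unlhd G_r=G$ in which every factor is finite, polycyclic or free of finite rank. Then $G_{\phi}$ is highly residually finite for every monomorphism $\phi:G\to G$ that maps each $G_j$ into itself.
\end{utheorem}

The purpose of this article is to prove the theorem without assuming any of these results. Section 2 introduces the one property that the proof tracks: an orbit of $\phi$ that converges to $1$ in the profinite topology must reach $1$. This is a variant of Lorensen's property $\mathfrak{P}$, and we retain his plan of carrying such a property up the series. Phrasing it in terms of convergence removes the case distinctions from the inductive step, and noninjective maps on the factors need no separate treatment.

The real difficulty lies in the free factors, which occupy Section 3. Borisov and Sapir reduce this case to finding, for a polynomial map $\Phi$ in $n$ variables over a finite field, a solution of $\Phi(x)=(x_1^q,\dots,x_n^q)$ at which a given polynomial $D$ is nonzero. (See \cite{belov} for a quantitative use of their method.) We keep their reduction, and the three facts that we prove about the ideal of these equations all occur in \cite[Section 3]{bs}. To pass from these facts to a solution, they introduce the Zariski closure of the image of $\Phi^n$, use algebraic dependence among the iterates of $\Phi$ to obtain uniform bounds in the local ring at each solution \cite[Lemmas 3.5, 3.6]{bs}, and then globalize. Our contribution is the observation that all of this can be omitted. The equations define an algebra of dimension $q^n$ in which $D^{q^n}=D\circ\Phi^n\neq 0$. Hence $D$ is not nilpotent, and so it survives in a residue field.

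Section 4 assembles the proof. Beyond textbook algebra, the only result we quote is I. Sanov's \cite{sanov}: the matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free subgroup of ${\rm SL}_2(\mathbb Z)$.

\begin{notation}{\rm The symbols $\leq_f$ and $\unlhd_f$ indicate a subgroup and a normal subgroup of finite index. For a sequence $(g_i)$ in $G$, the expression ``$g_i\to 1$ in $G$'' means that each $U\leq_f G$ contains $g_i$ for all large $i$. Homomorphisms preserve this convergence.}
\end{notation}

\section{Elementary properties of separated endomorphisms}

We first name the property described in the introduction.

\begin{definition}{\rm An endomorphism $\phi$ of a group $G$ is {\it separated} if, whenever $g\in G$ and $\phi^i(g)\to 1$ in $G$, we have $\phi^i(g)=1$ for some $i\geq 0$.}
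\end{definition}

Recall that a finitely generated group has only finitely many subgroups of each finite index, so that every subgroup of finite index contains a characteristic one of finite index.

\begin{lemma}\label{easy} An endomorphism $\phi$ of $G$ is separated in each of the following cases:

(i) $G$ is finite;

(ii) $G=\mathbb Z^n$;

(iii) $G$ is finitely generated and residually finite, and $\phi$ is an automorphism.
\end{lemma}

\begin{proof} (i) The trivial subgroup has finite index.

(ii) Suppose $\phi^i(g)\to 0$, and let $p$ be any prime. Some power of $\phi$ annihilates the image of $g$ in the $n$-dimensional space $\mathbb F_p^n$, and hence the $n$th power does. Thus $\phi^n(g)\in\bigcap_p p\mathbb Z^n=0$.

(iii) If $g\neq 1$, some characteristic subgroup of finite index omits $g$. It then omits every $\phi^i(g)$.
\end{proof}

The next lemma takes the place of \cite[Lemma 4.6]{lorensen}. Its treatment of split extensions is A. Mal'cev's \cite{malcev}.

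\begin{lemma}\label{ext} Let $\phi$ be an endomorphism of $G$, and let $N\unlhd G$ be finitely generated with $\phi(N)\leq N$. Suppose that $G/N$ is finite, free, or isomorphic to some $\mathbb Z^n$. If the induced endomorphisms of $N$ and $G/N$ are separated, then so is $\phi$.
\end{lemma}

\begin{proof} We claim that each $K\leq_f N$ contains $U\cap N$ for some $U\leq_f G$. If $G/N$ is finite, take $U=K$. If it is free, write $G=N\rtimes L$ and take $U=ML$, where $M\leq K$ is characteristic and of finite index in $N$. If it is $\mathbb Z^n$, apply the free case successively along a series from $N$ to $G$ with infinite cyclic factors.

Now let $\phi^i(g)\to 1$ in $G$. The hypothesis on $G/N$ puts $\phi^i(g)$ in $N$ for all large $i$. By the claim, this tail of the orbit converges to $1$ in $N$, and therefore it reaches $1$.
\end{proof}

\section{Polynomial maps and endomorphisms of free groups}

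The heart of the paper is the proof of the following form of \cite[Theorem 3.2]{bs}. Here $\circ$ denotes substitution of polynomials, and $\Phi^i$ is the $i$th iterate of $\Phi$.

\begin{lemma}\label{poly}{\rm (Borisov, Sapir)} Let $f_1,\dots,f_n,D\in\mathbb Z[x_1,\dots,x_n]$, put $\Phi=(f_1,\dots,f_n)$, and suppose that $D\circ\Phi^n\neq 0$. Then there are a finite field $k$, a power $q$ of its characteristic and a point $a\in k^n$ such that
$$\Phi(a)=(a_1^q,\dots,a_n^q)\quad\mbox{and}\quad D(a)\neq 0.$$
\end{lemma}

\begin{proof} Choose a prime $p$ modulo which $D\circ\Phi^n$ is nonzero, and work in $R=\mathbb F_p[x_1,\dots,x_n]$. Let $q>1$ be a power of $p$ exceeding the total degrees of $f_1,\dots,f_n$ and $D\circ\Phi^n$. Put $u_j=x_j^q-f_j$ and $I=(u_1,\dots,u_n)$.

In multi-index notation, consider the products $x^{\alpha}u^{\beta}$ with $0\leq\alpha_j<q$ and $\beta_j\geq 0$. Each equals $x^{\alpha+q\beta}$ plus terms of lower degree, and every monomial arises as $x^{\alpha+q\beta}$ exactly once. Hence these products form a basis of $R$. Those with $\beta_j>0$ span $u_jR$, so those with $\beta\neq 0$ span $I$, and the $x^{\alpha}$ give a basis of $R/I$. Since $D\circ\Phi^n$ is nonzero and has degree less than $q$, we conclude that
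\begin{equation}\label{dim}
\dim R/I=q^n\quad\mbox{and}\quad D\circ\Phi^n\notin I.
\end{equation}

Every $f\in R$ satisfies $f^q=f(x_1^q,\dots,x_n^q)\equiv f\circ\Phi\pmod I$. Applying this $n$ times gives
\begin{equation}\label{frob}
D^{q^n}\equiv D\circ\Phi^n\pmod I.
\end{equation}
By (\ref{dim}) and (\ref{frob}), multiplication by $D$ is an operator on the $q^n$-dimensional space $R/I$ whose $q^n$th power is nonzero. So $D$ is not nilpotent in $R/I$, and some prime ideal of this finite ring omits $D$. The quotient by that ideal is a finite field $k$, and the image $a$ of $(x_1,\dots,x_n)$ has the required properties.
\end{proof}

We apply the lemma to matrices by the method of \cite[Section 2]{bs}, which does not require the endomorphism to be injective.

\begin{proposition}\label{free} Every endomorphism $\phi$ of a free group $F$ of finite rank is separated.
\end{proposition}

\begin{proof} Let $w\in F$ satisfy $\phi^i(w)\neq 1$ for all $i\geq 0$. We will find a homomorphism to a finite group that kills no $\phi^i(w)$.

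Let $y_1,\dots,y_m$ be a basis of $F$, and regard the entries of a tuple $X=(X_1,\dots,X_m)$ of $2\times 2$ matrices as $n=4m$ variables. For $v\in F$, form the matrix $v[X]$ from the reduced word $v$ by replacing $y_j$ with $X_j$ and $y_j^{-1}$ with the adjugate of $X_j$. Its entries are integer polynomials. Writing $w[X]=(w_{rs})$, define
\begin{align*}
\Phi(X)&=\bigl(\phi(y_1)[X],\dots,\phi(y_m)[X]\bigr),\\
D(X)&=\bigl(w_{12}^2+w_{21}^2+(w_{11}-w_{22})^2\bigr)\det(X_1\cdots X_m).
\end{align*}

A tuple $X$ of invertible matrices over a field $k$ determines a homomorphism $h_X:F\to{\rm PGL}_2(k)$ sending $y_j$ to the class of $X_j$. Adjugates and inverses agree in ${\rm PGL}_2(k)$, so $v[X]$ is invertible and represents $h_X(v)$. In particular, $\Phi(X)$ again consists of invertible matrices, and
\begin{equation}\label{equiv}
h_{\Phi(X)}=h_X\phi.
\end{equation}
Moreover, $D(X)\neq 0$ implies $h_X(w)\neq 1$, and over $\mathbb Q$ the converse holds too.

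Sanov's group contains a copy of $F$. Being torsion-free, it omits the scalar matrix $-1$ and thus embeds in ${\rm PGL}_2(\mathbb Q)$. So there is a tuple $Z$ over $\mathbb Q$ with $h_Z$ injective. By (\ref{equiv}), $h_{\Phi^n(Z)}(w)=h_Z(\phi^n(w))\neq 1$, whence $D(\Phi^n(Z))\neq 0$.

Lemma \ref{poly} now supplies a tuple $X$ over a finite field $k$ such that $D(X)\neq 0$ and $\Phi(X)$ is obtained from $X$ by raising all entries to the power $q$. The first condition shows that the $X_j$ are invertible and $h_X(w)\neq 1$. The second, together with (\ref{equiv}), gives $h_X\phi=\tau h_X$, where $\tau$ is the automorphism of ${\rm PGL}_2(k)$ induced by the $q$th power map of $k$. Therefore $h_X(\phi^i(w))=\tau^i(h_X(w))\neq 1$ for all $i\geq 0$.
\end{proof}

\section{Highly residual finiteness of ascending HNN extensions}

As usual, we regard $G$ as a subgroup of $G_{\phi}$. The relations $gt=t\phi(g)$ and $t^{-1}g=\phi(g)t^{-1}$ bring any element of $G_{\phi}$ to the form $t^kgt^{-l}$ with $g\in G$. Hence the kernel of the {\it exponent map} $G_{\phi}\to\mathbb Z$, which sends $t$ to $1$ and $G$ to $0$, consists of the conjugates of elements of $G$.

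To obtain finite quotients of $G_{\phi}$, we use the wreath product construction of \cite[Lemma 2.2]{bs}.

\begin{lemma}\label{hnn} If $G$ is finitely generated and $\phi:G\to G$ is a separated monomorphism, then $G_{\phi}$ is residually finite.
\end{lemma}

\begin{proof} Elements of nonzero exponent survive in finite cyclic quotients, so it suffices to treat an element $g\neq 1$ of $G$. Its orbit never reaches $1$ and thus does not converge to $1$. Accordingly, there is a homomorphism $h$ from $G$ to a finite group $P$ with $h\phi^i(g)\neq 1$ for infinitely many $i$. As ${\rm Hom}(G,P)$ is finite, two of these maps $h\phi^i$ coincide. This yields $f:G\to P$ and $m\geq 1$ with $f(g)\neq 1$ and $f\phi^m=f$.

Form the finite group $P^m\rtimes\langle s\rangle$, where $s$ has order $m$ and $s^{-1}(z_1,\dots,z_m)s=(z_2,\dots,z_m,z_1)$. The assignments
$$t\mapsto s,\qquad x\mapsto\bigl(f(x),f\phi(x),\dots,f\phi^{m-1}(x)\bigr)\quad(x\in G)$$
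respect the relations of $G_{\phi}$, and the resulting homomorphism does not kill $g$.
\end{proof}

The passage from extensions to cohomology is standard (see \cite[Chapter I, \S 2.6]{serre} and \cite[Section 2]{lorensen}). We include the direction that we need.

\begin{lemma}\label{coh} Let $\Gamma$ be a group such that $E$ is residually finite for every extension $A\rightarrowtail E\twoheadrightarrow\Gamma$ with $A$ finite. Then $\Gamma$ is highly residually finite.
\end{lemma}

\begin{proof} Taking $A=1$ shows that $\Gamma$ is residually finite. Now let $A$ be a finite discrete $\hat{\Gamma}$-module, and consider $H^i_c(\hat{\Gamma},A)\to H^i(\Gamma,A)$. For $i=0$ this map is bijective because $\Gamma$ is dense in $\hat{\Gamma}$. For any profinite extension $A\rightarrowtail\Delta\twoheadrightarrow\hat{\Gamma}$, each homomorphism $\Gamma\to\Delta$ lifting $\Gamma\to\hat{\Gamma}$ extends uniquely to a continuous splitting, by the universal property of $\hat{\Gamma}$. This gives injectivity for $i=2$ and, with $\Delta=A\rtimes\hat{\Gamma}$, bijectivity for $i=1$.

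Finally, represent a class in $H^2(\Gamma,A)$ by $A\rightarrowtail E\twoheadrightarrow\Gamma$. By hypothesis there is $U\unlhd_f E$ with $U\cap A=1$. The extension is then the pullback of $A\rightarrowtail E/U\twoheadrightarrow E/AU$ along $\Gamma\to E/AU$. The latter map factors through $\hat{\Gamma}$, so the class comes from $H^2_c(\hat{\Gamma},A)$.
\end{proof}

We can now prove the theorem, in both its cohomological and its group-theoretic form. As in \cite[Proposition 4.7]{lorensen}, we recognize an extension with quotient $G_{\phi}$ as another ascending HNN extension.

\begin{theorem} Suppose that $G$ has a series $1=G_0\unlhd G_1\unlhd\cdots\unlhd G_r=G$ in which every factor is finite, polycyclic or free of finite rank, and let $\phi:G\to G$ be a monomorphism mapping each $G_j$ into itself. Then $E$ is residually finite for every extension $N\rightarrowtail E\stackrel{\epsilon}{\twoheadrightarrow}G_{\phi}$ with $N$ finitely generated and residually finite. In particular, $G_{\phi}$ is highly residually finite.
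\end{theorem}

\begin{proof} Refine each polycyclic factor by its derived series, and each resulting abelian factor by its torsion subgroup. These subgroups are fully invariant, so $\phi$ preserves the refined series. We may thus assume that every factor is finite, free of finite rank or free abelian of finite rank.

Put $H_j=\epsilon^{-1}(G_j)$ and $H=H_r$. These groups are finitely generated, $H_0=N$, and $H_j/H_{j-1}\cong G_j/G_{j-1}$. Choose $u\in E$ with $\epsilon(u)=t$. Then $\psi(x)=u^{-1}xu$ defines a monomorphism $\psi:H\to H$ that maps each $H_j$ into itself and restricts to an automorphism of $N$. By Lemma \ref{easy} and Proposition \ref{free}, the maps induced by $\psi$ on $H_0$ and on each $H_j/H_{j-1}$ are separated. Applying Lemma \ref{ext} $r$ times shows that $\psi$ is separated. Hence $H_{\psi}$ is residually finite by Lemma \ref{hnn}.

Consider the homomorphism $H_{\psi}\to E$ that is the identity on $H$ and sends the stable letter to $u$. It is onto, since $H$ and $u$ generate $E$. Its composite with $E\to G_{\phi}\to\mathbb Z$ is the exponent map of $H_{\psi}$, so any element of its kernel is conjugate into $H$ and therefore trivial. Thus $E\cong H_{\psi}$ is residually finite. The last assertion follows from Lemma \ref{coh}.
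\end{proof}

We close by noting a limit of the method. Borisov and Sapir also prove residual finiteness when the base group is any finitely generated linear group \cite[Theorem 1.6]{bs}, using a deep theorem of E. Hrushovski. That result is not needed above, and our argument does not recover it, because (\ref{dim}) relies on working with the whole of affine space.

\begin{thebibliography}{9}

\bibitem{belov} A. Belov and A. Erschler, No iterated identities satisfied by all finite groups, arXiv:1710.04084.

\bibitem{bs} A. Borisov and M. Sapir, Polynomial maps over finite fields and residual finiteness of mapping tori of group endomorphisms, {\it Invent. Math.} {\bf 160} (2005), 341--356. Numbering as in arXiv:math/0309121.

\bibitem{corson} J. Corson and T. Ratkovich, A strong form of residual finiteness for groups, {\it J. Group Theory} {\bf 9} (2006), 497--505.

\bibitem{hsu} T. Hsu and D. Wise, Ascending HNN extensions of polycyclic groups are residually finite, {\it J. Pure Appl. Algebra} {\bf 182} (2003), 65--78.

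\bibitem{lorensen} K. Lorensen, Groups with the same cohomology as their profinite completions, arXiv:0802.0118 (2008).

\bibitem{malcev} A. I. Mal'cev, On homomorphisms onto finite groups, {\it Ivanov. Gos. Ped. Inst. Uchen. Zap.} {\bf 18} (1958), 49--60.

\bibitem{rhem} A. Rhemtulla and M. Shirvani, The residual finiteness of ascending HNN-extensions of certain soluble groups, {\it Illinois J. Math.} {\bf 47} (2003), 477--484.

\bibitem{sanov} I. N. Sanov, A property of a representation of a free group, {\it Dokl. Akad. Nauk SSSR} {\bf 57} (1947), 657--659.

\bibitem{serre} J-P. Serre, {\it Galois Cohomology}, Springer, Berlin, 1997.

\end{thebibliography}

\end{document}
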